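\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title{Optimal moment conditions for harmonic functions on groups to be polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

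\begin{document}

\begin{abstract}
Meyerovitch, Perl, Tointon and Yadin showed that if the harmonic functions of growth $O(r^k)$ on a finitely generated group form a finite-dimensional space, then they are polynomials with respect to a subgroup of finite index. They assumed the underlying measure to be symmetric and to have an exponential tail. We remove the symmetry and find the optimal moment condition in every degree. It is a finite second moment when $k=1$, and a finite $r^2/\log r$ moment when $k>1$. For every weaker moment condition we give a counterexample on a fixed group of isometries of the plane. With no moment condition at all, the functions are still polynomials with respect to a normal subgroup with virtually abelian quotient. We also compute the dimension of the space, and obtain the converse to Kleiner's theorem for solvable and linear groups under the same optimal conditions.
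\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We have two goals. One is to prove the structure theorem of Meyerovitch, Perl, Tointon and Yadin \cite{mpty} for harmonic functions of polynomial growth under as few assumptions on the measure as possible. The other is to show that the assumptions which remain cannot be weakened.

Here is an informal account of why there is a threshold. A finite-dimensional space of harmonic functions can contain a non-polynomial function only if the group, up to finite index, acts on the plane with an irrational rotation and without a fixed point. For a different absolute value on the field of coefficients, the rotation becomes a dilation. If the measure has light tails, a group containing dilations has infinitely many independent harmonic functions of linear growth, and so this situation does not arise. Long jumps, however, force those functions to grow faster, and with enough long jumps they cease to have polynomial growth. We determine how many long jumps this takes.

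\subsection{The structure theorem}
Throughout, $G$ is a finitely generated group with word length $|\cdot|$, and $\mu$ is a probability measure on $G$ that is \emph{adapted}, meaning that its support generates $G$ as a group. We say that $\mu$ has \emph{finite $\rho$-moment} if $\sum_s\mu(s)\rho(|s|)<\infty$. A function $f:G\to\C$ is \emph{harmonic} if, for every $x\in G$, the series $\sum_s\mu(s)f(xs)$ converges absolutely to $f(x)$. For real $k\ge0$ we write $H^k(G,\mu)$ for the space of harmonic functions satisfying $f(x)=O((1+|x|)^k)$. The group acts on this space by $gf(x)=f(g^{-1}x)$.

Put $\p_uf(x)=f(ux)-f(x)$. As in \cite{leibman,mpty}, we call $f:G\to\C$ a \emph{polynomial of degree at most $k$ with respect to} a subgroup $H$ if
\[
\p_{u_1}\cdots\p_{u_{\lfloor k\rfloor+1}}f=0\qquad\text{for all }u_1,\ldots,u_{\lfloor k\rfloor+1}\in H.
\]
The functions on $H$ with this property form a space $P^k(H)$, and we set $P^k(H)=\{0\}$ for negative $k$. The lower central series of $H$ is written $H=H_1\ge H_2\ge\cdots$.

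Alexopoulos \cite{alex} proved that harmonic functions of polynomial growth on a virtually nilpotent group are polynomials with respect to a finite-index subgroup when $\mu$ is symmetric and finitely supported. The following theorem extends this to arbitrary groups.

\begin{theorem}[Meyerovitch--Perl--Tointon--Yadin {\cite[Theorem 1.3]{mpty}}]\label{thm:mpty}
Suppose that $\mu$ is adapted, symmetric and has an exponential tail, that $k\ge0$ is an integer, and that $\dim H^k(G,\mu)<\infty$. Then $G$ has a normal subgroup $H$ of finite index such that each $f\in H^k(G,\mu)$ is a polynomial of degree at most $k$ with respect to $H$ and factors through $G/H_{k+1}$.
\end{theorem}

For groups assumed in advance to be virtually nilpotent, the class of measures has since been enlarged. Perl and Szusterman \cite{perl} proved finite dimensionality for symmetric measures with exponential tail, and Mukherjee, Samanta and Thandar \cite{mst} have treated non-symmetric measures with finite moments. For general groups we know of no published weakening of the hypotheses on $\mu$ in Theorem \ref{thm:mpty}. Our main result is as follows.

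\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group, let $\mu$ be any adapted probability measure on $G$, and let $k\ge0$ be a real number with $\dim H^k(G,\mu)<\infty$. Then $G$ has a normal subgroup $H$, with $G/H$ virtually abelian, such that each $f\in H^k(G,\mu)$ is a polynomial of degree at most $k$ with respect to $H$ and factors through $G/H_{\lfloor k\rfloor+1}$. Moreover, $H$ can be taken to have finite index in each of the following cases:
\begin{enumerate}
\item[(a)] $k<1$;
\item[(b)] $k=1$ and $\sum_s\mu(s)|s|^2<\infty$;
\item[(c)] $k>1$ and $\sum_s\mu(s)|s|^2/\log(2+|s|)<\infty$.
\end{enumerate}
\end{theorem}

In particular, for $k\ge2$ the conclusion of Theorem \ref{thm:mpty} holds for every measure whose Laplacian is defined on all functions of growth $O(r^k)$.

Both moment conditions are optimal, and a single group shows this. Let $\alpha=(3+4i)/5$, and let $\Gamma$ be the metabelian group of isometries of $\C$ generated by $z\mapsto z+1$, $z\mapsto z+i$ and $z\mapsto\alpha z$.

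\begin{theorem}\label{thm:sharp}
Let $\rho:\{0,1,2,\ldots\}\to[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\rho(r)=o(r^2)$ then $\Gamma$ carries a symmetric adapted probability measure $\mu$ with finite $\rho$-moment such that $\dim H^1(\Gamma,\mu)<\infty$.
\item[(ii)] If $\rho(r)=o(r^2/\log r)$ then $\Gamma$ carries a symmetric adapted probability measure $\mu$ with finite $\rho$-moment such that $\dim H^k(\Gamma,\mu)<\infty$ for every $k$.
\end{enumerate}
In both cases $H^1(\Gamma,\mu)$ contains the function $g\mapsto g(0)$, which is not a polynomial of any degree with respect to any finite-index subgroup.
\end{theorem}

\begin{remark}
The measures in Theorem \ref{thm:sharp} can be taken to have all moments of order less than $2$. For $1\le k<2$ the Laplacian is then defined on all functions of growth $O(r^k)$, so the failure has nothing to do with the convergence of series.
\end{remark}

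\subsection{Dimensions}
A measure $\mu$ with finite first moment is \emph{centred} if every homomorphism $G\to\R$ has mean zero with respect to $\mu$. Set $\omega(\mu)=2$ if $\mu$ is centred, and $\omega(\mu)=1$ if it is not. For a representation $\pi$ of $G$, write $b_1(G,\pi)$ for the dimension of the first cohomology of $G$ with coefficients in $\pi$.

\begin{theorem}\label{thm:dim}
Let $k\ge1$ be an integer, let $\mu$ be adapted with finite $k$th moment, and suppose that $\dim H^k(G,\mu)<\infty$.
\begin{enumerate}
\item[(i)] Suppose that $\mu$ has finite second moment, as is automatic for $k\ge2$. Let $H$ be any finite-index normal subgroup satisfying the conclusion of Theorem \ref{thm:main}. If $H/H_2$ is finite then $H^k(G,\mu)$ consists of the constants, and otherwise
\[
\dim H^k(G,\mu)=\dim P^k(H)-\dim P^{k-\omega(\mu)}(H).
\]
\item[(ii)] If $k=1$ then
\[
\dim H^1(G,\mu)=\omega(\mu)-1+\sum_\pi b_1(G,\pi)\dim\pi,
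\]
where $\pi$ runs over the classes of finite-dimensional irreducible unitary representations of $G$.
\end{enumerate}
\end{theorem}

For virtually nilpotent groups the dimension was computed in \cite[Theorem 1.6]{mpty} for symmetric finitely supported measures, and in \cite{mst} for measures with finite moments and possibly a drift. What Theorem \ref{thm:dim} adds is that $G$ is arbitrary. It has the following consequence, which extends \cite[Corollary 1.9]{mpty}.

\begin{corollary}\label{cor:indep}
Let $k\ge1$ be an integer, and let $\mu,\nu$ be adapted measures on $G$ with finite $k$th moment and $\omega(\mu)=\omega(\nu)$. If $H^k(G,\mu)$ and $H^k(G,\nu)$ are both finite dimensional then their dimensions agree.
\end{corollary}

\subsection{Further results}
Kleiner \cite{kleiner} proved that the spaces $H^k$ of a Cayley graph of polynomial growth are finite dimensional. Meyerovitch and Yadin conjectured the converse, and proved it for solvable and linear groups when the measure is symmetric with exponential tail \cite[Theorem 1.4 and Corollary 1.5]{mey-yad}. We obtain their theorem under optimal moment conditions.

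\begin{corollary}\label{cor:converse}
Let $G$ be finitely generated and either virtually solvable or linear. Let $\mu$ be adapted, and suppose that (b) or (c) of Theorem \ref{thm:main} holds. If $\dim H^k(G,\mu)<\infty$ then $G$ is virtually nilpotent.
\end{corollary}

Optimality again follows from Theorem \ref{thm:sharp}, since $\Gamma$ is not virtually nilpotent. We stress that Theorem \ref{thm:sharp} says nothing about the conjecture as posed in \cite{mey-yad}, which concerns finitely supported measures.

Finally, the moment condition in Theorem \ref{thm:main} does not grow with $k$, but any moment condition that is to \emph{imply} finite dimensionality must do so. The next result shows that Alexopoulos's theorem cannot be extended below the $k$th moment.

\begin{prop}\label{prop:Z}
Let $k>0$ and $\rho(r)=o(r^k)$. Then $\Z$ carries a symmetric adapted probability measure $\mu$ with finite $\rho$-moment such that $\dim H^k(\Z,\mu)=\infty$.
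\end{prop}

\subsection{Sources of the method}
The use of the linear action on $H^k(G,\mu)$ comes from \cite{mpty}, and the reduction to groups of affine maps from \cite{mey-yad}. Positive harmonic functions on affine groups, and the infinite stationary measures that give rise to them, go back to Bougerol and \'Elie \cite{be} and Babillot, Bougerol and \'Elie \cite{bbe}. Brofferio and Buraczewski \cite{bb} found the growth of these measures on the real line under logarithmic moments of order $2+\eps$. We need a bound that remains valid when the variance is infinite, and we obtain it in Section \ref{sec:focal} by comparison with an explicit convex function. The examples of Section \ref{sec:sharp} mix almost invariant measures, as in \cite{kai-ver}, and their analysis is in the spirit of the lamplighter arguments of \cite{bdky}.

We write $X_n=X_0s_1\cdots s_n$ for the random walk whose steps $s_n$ are independent with law $\mu$, and $\E_x$ for expectation when $X_0=x$. If there is no subscript then $X_0=1$. The letter $C$ denotes a constant that may change from line to line.

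\section{Finite-dimensional spaces for an arbitrary measure}\label{sec:linear}

In this section no moment condition is imposed. We prove the first assertion of Theorem \ref{thm:main}, and identify the only obstruction to the second.

\begin{prop}\label{prop:linear}
Suppose that $V=H^k(G,\mu)$ is finite dimensional. Then there are normal subgroups $H\le L$ of $G$, with $G/L$ finite and $L/H$ abelian, such that the following hold.
\begin{enumerate}
\item[(i)] Each $f\in V$ is a polynomial of degree at most $k$ with respect to $H$, and factors through $G/H_{\lfloor k\rfloor+1}$.
\item[(ii)] Each $f\in V$ with $f(x)=o(|x|)$ is constant.
\item[(iii)] If $H\ne L$ then $L$ acts on $\C$ by affine maps $z\mapsto\lambda(g)z+b(g)$ with no common fixed point and with $\lambda(L)$ infinite.
\end{enumerate}
\end{prop}

We use two facts about polynomials on a finitely generated group $N$, valid for integers $j\ge0$.
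\begin{enumerate}
\item[(P1)] Every element of $P^j(N)$ is $O((1+|x|)^j)$, and every polynomial on $N$ that is $o(|x|^{j+1})$ lies in $P^j(N)$ \cite[Proposition 2.7]{mpty}.
\item[(P2)] Every element of $P^j(N)$ factors through $N/N_{j+1}$ \cite[Proposition 2.15]{leibman}.
\end{enumerate}
The next lemma is classical. We include the proof to make clear that it needs only adaptedness.

\begin{lemma}\label{lem:liouville}
If $\dim H^0(G,\mu)<\infty$ then every bounded harmonic function is constant, and $G$ is amenable.
\end{lemma}
\begin{proof}
The action of $G$ on $H^0(G,\mu)$ preserves the supremum norm, so the dual action preserves some inner product. The evaluation functionals $e_x$ form one orbit, and so all have the same length. Since $e_x=\sum_s\mu(s)e_{xs}$, strict convexity gives $e_{xs}=e_x$ whenever $\mu(s)>0$. By adaptedness all the $e_x$ coincide.

Now fix a Banach limit $\mathrm{LIM}$. For bounded $\varphi:G\to\C$, the function $x\mapsto\mathrm{LIM}_n\,\E_x\varphi(X_n)$ is bounded and harmonic, and hence constant. Its value is a left-invariant mean of $\varphi$.
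\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The image of $G$ in $GL(V)$ is amenable by Lemma \ref{lem:liouville}, and hence virtually solvable by the Tits alternative \cite{tits}. By the Lie--Kolchin theorem, some finite-index normal subgroup $L$ of $G$ preserves a complete flag $0=V_0\subset V_1\subset\cdots\subset V_n=V$. Let $\lambda_j:L\to\C^\times$ be the character by which $L$ acts on $V_j/V_{j-1}$. After shrinking $L$ we may assume that each $\lambda_j(L)$ is torsion-free. Let $H=\bigcap_j\ker\lambda_j$. This is the set of elements of $L$ acting unipotently, so it is normal in $G$, and $L/H$ is abelian.

Any product of $n$ operators $\p_u$ with $u\in H$ vanishes on $V$. Thus, for $f\in V$, $g\in G$ and a finitely generated subgroup $N\le H$, the function $x\mapsto f(xg)$ is a polynomial on $N$. It has growth $O(r^k)$ in the word metric of $N$. By (P1) and (P2) it has degree at most $\lfloor k\rfloor$ and factors through $N/N_{\lfloor k\rfloor+1}$. As $g$ and $N$ are arbitrary, this proves (i).

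We next observe that
\begin{equation}\label{eq:eigen}
\text{every common eigenvector of $L$ in $V$ is constant.}
\end{equation}
Indeed, if $xf=\lambda(x)f$ for $x\in L$ then $f(x^{-m}g)=\lambda(x)^mf(g)$ for all $m\in\Z$, so polynomial growth forces $|\lambda|=1$. Then $f$ is bounded, because $G/L$ is finite, and Lemma \ref{lem:liouville} applies.

Let $V'$ be the invariant subspace of those $f\in V$ that are $o(|x|)$. The argument for (i) shows that $H$ acts trivially on $V'$, so $L$ acts on $V'$ by commuting operators. Hence $V'$ is a sum of common generalised eigenspaces, each of which contains a common eigenvector. By \eqref{eq:eigen}, $L$ acts unipotently on $V'$. The argument for (i), applied now to $L$, shows that $L$ acts trivially on $V'$. So (ii) follows from \eqref{eq:eigen}.

Finally, suppose that $H\ne L$, and let $m$ be minimal with $\lambda_m\ne1$. The group $\lambda_m(L)$ is infinite, being torsion-free. The space $V_m/V_{m-1}$ contains an eigenvector with character $\lambda_m$, and by \eqref{eq:eigen} the space $V_m/V_0$ does not. So there is $1\le j<m$ such that $V_m/V_j$ contains one and $V_m/V_{j-1}$ does not. Let $f\in V_m$ represent such an eigenvector of $V_m/V_j$, and let $e\in V_j\setminus V_{j-1}$. Modulo $V_{j-1}$, for $g\in L$ we have
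\[
ge=e,\qquad gf=\lambda_m(g)f+c(g)e
\]
with $c(g)\in\C$. Thus $L$ permutes the lines $\C(f+ze)$ of $V_m/V_{j-1}$ by the affine maps $z\mapsto\lambda_m(g)^{-1}(z+c(g))$. A common fixed point would give an eigenvector with character $\lambda_m$ in $V_m/V_{j-1}$, so there is none. This proves (iii).
\end{proof}

\section{Passing to a finite-index subgroup}\label{sec:index}

Let $L$ be a finite-index normal subgroup of $G$. Put $\tau=\min\{n\ge1:X_n\in L\}$, and let $\mu_L$ be the law of $X_\tau$ when $X_0=1$. The projection of the walk to $G/L$ is an irreducible finite Markov chain, so $\tau$ has an exponential tail, uniformly in $X_0$. Recall also that the word metrics of $G$ and $L$ are comparable on $L$. Versions of the following lemma appear in \cite[\S3]{mey-yad} and \cite{mst}.

\begin{lemma}\label{lem:index}
The measure $\mu_L$ is adapted to $L$, and the following hold.
\begin{enumerate}
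\item[(i)] Let $\beta\ge1$, and let $\rho\ge0$ be non-decreasing with $\rho(nr)\le n^\beta\rho(r)$ for all integers $n\ge1$. Then
\[
\E_x\,\rho(|s_1|+\cdots+|s_\tau|)\le C\,\E\rho(|s_1|),
\]
where $C$ does not depend on $x$ or $\rho$.
\item[(ii)] If $k\ge1$ and $\mu$ has finite $k$th moment then restriction is a linear bijection from $H^k(G,\mu)$ to $H^k(L,\mu_L)$.
\item[(iii)] If $\mu$ has finite first moment then $\omega(\mu_L)=\omega(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the monoid generated by the support of $\mu$. It meets every coset of $L$, and the support of $\mu_L$ generates the group $L'=\langle T\cap L\rangle$. Given $s,t\in T$, choose $n\ge1$ with $s^n\in L$ and $t'\in T$ with $tt'\in L$. Then
\[
ts^{-1}=(tt')(ts^nt')^{-1}\,ts^{n-1}\in L'T.
\]
So $L'T$ is closed under right multiplication by $T$ and by $T^{-1}$, and therefore equals $G$. Intersecting with $L$ gives $L'=L$.

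For (i), note that $\rho(|s_1|+\cdots+|s_\tau|)\le\tau^\beta\sum_{j\le\tau}\rho(|s_j|)$. On the event $\{\tau\ge j\}$ we have $\E_x[\tau^\beta\mid s_1,\ldots,s_j]\le Cj^\beta$, and this event is independent of $s_j$. The expectation is therefore at most $C\sum_jj^\beta\,\Prob_x(\tau\ge j)\,\E\rho(|s_1|)$, as required.

For (ii), let $f\in H^k(G,\mu)$. The martingale $f(X_{n\wedge\tau})$ is dominated by a multiple of $(1+|X_0|+|s_1|+\cdots+|s_\tau|)^k$, which is integrable by (i). Hence $f(x)=\E_xf(X_\tau)$. This shows that $f|_L$ is $\mu_L$-harmonic and determines $f$. Conversely, if $f\in H^k(L,\mu_L)$ then $x\mapsto\E_xf(X_\tau)$ extends $f$. The extension has the required growth by (i), and conditioning on the first step shows that it is harmonic.

For (iii), if $\chi:G\to\R$ is a homomorphism then Wald's identity gives
\begin{equation}\label{eq:wald}
\E\chi(X_\tau)=\E\tau\cdot\E\chi(s_1).
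\end{equation}
So $\mu$ is centred if $\mu_L$ is. Conversely, suppose that $\mu$ is centred and let $\chi:L\to\R$ be a homomorphism. Put $v=\E\chi(X_\tau)/\E\tau$ and $F(x)=\E_x[\chi(X_\tau)-v\tau]$. Then $F|_L=\chi$, and $F(hx)=\chi(h)+F(x)$ for $h\in L$. Conditioning on the first step gives $\sum_s\mu(s)F(xs)=F(x)+v$. Optional stopping for the martingale $F(gX_n)-vn$ now yields
\[
\E\chi(gX_\tau g^{-1})=\E F(gX_\tau)-F(g)=v\,\E\tau
\]
for every $g\in G$. The sum of the homomorphisms $h\mapsto\chi(ghg^{-1})$ over $g\in G/L$ extends to a homomorphism on $G$, namely the transfer of $\chi$. So \eqref{eq:wald} gives $v=0$.
\end{proof}

\section{Groups acting by similarities}\label{sec:focal}

\begin{definition}
An action of $G$ on a complete metric space $(Z,d)$ is \emph{focal} if it has no common fixed point and there is a non-zero homomorphism $\chi:G\to\R$ such that
\[
d(gy,gz)=e^{-\chi(g)}d(y,z)\qquad\text{for all }g\in G\text{ and }y,z\in Z.
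\]
\end{definition}

The tail of $\mu$ will enter only through the truncated second moment
\[
\theta(r)=\sum_s\mu(s)\,|s|\min(|s|,r).
\]
This section is devoted to the following result.

\begin{prop}\label{prop:focal}
Suppose that a finite-index subgroup of $G$ has a focal action, and let $\mu$ be adapted. If $\theta$ is bounded then $\dim H^1(G,\mu)=\infty$. If $\theta(r)=o(\log r)$ then $\dim H^k(G,\mu)=\infty$ for every $k>1$.
\end{prop}

\subsection{A one-dimensional estimate}
Let $\xi$ and $\ell$ be real random variables on a common probability space, with
\begin{equation}\label{eq:xi}
\ell\ge\max(1,|\xi|),\qquad\E\ell<\infty,\qquad\E\xi=0,\qquad\Prob(\xi\ne0)>0.
\end{equation}
Put $\Theta(r)=\E[\ell\min(\ell,r)]$, and for $x\in\R$ define the random variable $w(x)=\max(0,1-e^{\ell-x})$.

\begin{lemma}\label{lem:harnack}
There are constants $x_1\ge1$ and $C$, depending only on the law of $(\xi,\ell)$, with the following property. If $M:\R\to[0,\infty)$ is non-decreasing and
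\begin{equation}\label{eq:super}
M(x)\ge\E[w(x)M(x+\xi)]\qquad\text{for all }x\in\R,
\end{equation}
then $M(r)\le2r\,e^{C\Theta(r)}M(x_1)$ for all $r\ge x_1$.
\end{lemma}
\begin{proof}
We first construct a function satisfying the inequality opposite to \eqref{eq:super}. For $x\ge0$ let
\[
\kappa(x)=\E[(x+\ell)(1-w(x))]=\E[(x+\ell)\min(1,e^{\ell-x})].
\]
This function is continuous, and $\kappa(y)\ge\kappa(x)/e$ for $x\le y\le x+1$. For fixed $\ell$, the integral of $(x+\ell)\min(1,e^{\ell-x})$ over $[0,r]$ is at most $2\ell r$ if $r\le\ell$, and at most $2\ell^2+2\ell+1$ otherwise. Hence
\begin{equation}\label{eq:kappa}
\int_0^r\kappa(x)\,dx\le5\Theta(r).
\end{equation}

By \eqref{eq:xi} we may choose $\eps\in(0,1]$ and $x_0\ge2$ such that the event $\Omega=\{\xi\ge\eps,\ \ell\le x_0-1\}$ has positive probability. Put $K=4e/(\eps^2\Prob(\Omega))$, and let $\varphi$ be the continuous function that vanishes on $(-\infty,x_0]$ and satisfies
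\[
\varphi'(x)=\exp\Big(K\int_{x_0}^x\kappa(y)\,dy\Big)\qquad(x>x_0).
\]
Then $\varphi$ is convex. Fix $x>x_0$, and put $D=\varphi(x+\xi)-\varphi(x)-\xi\varphi'(x)\ge0$. On $\Omega$ we have $w(x)\ge\frac12$ and
\[
D\ge\frac{\eps^2}2\inf_{[x,x+\eps]}\varphi''\ge\frac{K\eps^2}{2e}\,\kappa(x)\varphi'(x),
\]
so that $\E[w(x)D]\ge\kappa(x)\varphi'(x)$. Convexity also gives $\varphi(x)+\xi\varphi'(x)\le(x+\ell)\varphi'(x)$. Since $\E\xi=0$, it follows that
\[
\E[w(x)\varphi(x+\xi)]-\varphi(x)=\E[w(x)D]-\E\big[(1-w(x))(\varphi(x)+\xi\varphi'(x))\big]\ge0.
\]

Now let $x_1=x_0+1$ and $r>x_1$. Start a particle at $x_1$. From a position $x$ it draws a fresh copy of $(\xi,\ell)$, and then moves to $x+\xi$ with probability $w(x)$ and dies otherwise. Stop when it dies or leaves $(x_0,r)$, which happens almost surely. Let $q$ be the probability that it stops alive in $[r,\infty)$. A particle that survives a step from $x$ has $|\xi|\le\ell<x$, so it never goes beyond $2r$.

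Give $\varphi$ and $M$ the value $0$ after death. Along the stopped path $\varphi$ is then a bounded submartingale and $M$ is a non-negative supermartingale. Therefore
\[
1\le\varphi(x_1)\le q\,\varphi(2r)\qquad\text{and}\qquad M(x_1)\ge q\,M(r).
\]
So $M(r)\le\varphi(2r)M(x_1)$. Finally, $\varphi(2r)\le2r\,e^{10K\Theta(r)}$ by \eqref{eq:kappa} and the inequality $\Theta(2r)\le2\Theta(r)$.
\end{proof}

\subsection{Locally stationary measures}
In this subsection $G$ itself has a focal action on $Z$, and $\mu$ is adapted with finite first moment. Each $g$ with $\chi(g)\ne0$ has a unique fixed point, by the contraction principle. The space $Z$ is unbounded, since it has at least two points and admits an expanding similarity.

Fix $o\in Z$, and write $B(z,r)$ for a closed ball. Applying the triangle inequality along a shortest word for $g$, we find $C_0\ge1$ such that $\ell(g)=C_0(1+|g|)$ satisfies
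\begin{equation}\label{eq:ell}
|\chi(g)|\le\ell(g)\qquad\text{and}\qquad d(go,o)\le e^{\ell(g)}.
\end{equation}
For a measure $m$ on $Z$, put $(\mu*m)(B)=\sum_s\mu(s)m(s^{-1}B)$.

\begin{lemma}\label{lem:measures}
Suppose that $\E\chi(s_1)=0$. Then there are finite atomic measures $m_n$ on $Z$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For each bounded set $B$, we have $(\mu*m_n)(B)=m_n(B)$ for all large $n$.
\item[(ii)] For all $n$ and all $x\ge C$, we have $\frac12\le m_n(B(o,e^x))\le Cx\,e^{C\theta(x)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variables $\xi=\chi(s_1)$ and $\ell=\ell(s_1)$ satisfy \eqref{eq:xi}, and $\Theta\le C(1+\theta)$. Choose $y_n\in Z$ with $r_n=d(y_n,o)\to\infty$. Run the Markov chain $Y_0=y_n$, $Y_j=s_jY_{j-1}$ until the first time $\sigma$ at which it leaves $B(o,r_n)$.

We claim that $\E\sigma<\infty$. The support of $\mu$ contains an element $g$ with $\chi(g)<0$, with fixed point $z_*$, say. By adaptedness it also contains an element $h$ with $hz_*\ne z_*$. The quantity $\max(d(z,z_*),d(hz,z_*))$ is bounded away from zero as $z$ ranges over $Z$. So there is $l$, depending only on $n$, such that for every $z$ at least one of $g^lz$ and $g^lhz$ lies outside $B(o,r_n)$. Thus $\sigma$ has an exponential tail.

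Let $\widetilde m_n=\E\sum_{j<\sigma}\delta_{Y_j}$. This is a finite measure, and
\begin{equation}\label{eq:source}
\widetilde m_n-\mu*\widetilde m_n=\delta_{y_n}-\E\,\delta_{Y_\sigma}.
\end{equation}
The right-hand side vanishes on the open ball of radius $r_n$ about $o$, so (i) holds for any scalar multiples $m_n$ of the $\widetilde m_n$.

Consider the positive non-decreasing function
\[
M_n(x)=\int\exp\big(-e^{-x}d(z,o)\big)\,d\widetilde m_n(z).
\]
Since $d(Y_\sigma,o)>d(y_n,o)$, identity \eqref{eq:source} shows that this integral does not increase when $\widetilde m_n$ is replaced by $\mu*\widetilde m_n$. By \eqref{eq:ell} we have $d(s_1z,o)\le e^{-\xi}d(z,o)+e^\ell$, and so
\[
M_n(x)\ge\E\big[\exp(-e^{\ell-x})M_n(x+\xi)\big]\ge\E[w(x)M_n(x+\xi)].
\]
Thus Lemma \ref{lem:harnack} applies to $M_n$. Put $m_n=\widetilde m_n/M_n(x_1)$. The upper bound in (ii) follows because $\widetilde m_n(B(o,e^x))\le eM_n(x)$. For the lower bound, splitting the integral at radius $e^x$ gives
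\[
M_n(x_1)\le\widetilde m_n(B(o,e^x))+\exp\big(-\tfrac12e^{x-x_1}\big)M_n(x_1+1).
\]
As $M_n(x_1+1)\le CM_n(x_1)$, the last term is at most $\frac12M_n(x_1)$ for large $x$, uniformly in $n$.
\end{proof}

\subsection{Construction of the harmonic functions}

\begin{proof}[Proof of Proposition \ref{prop:focal}]
Let $k=1$ in the first case. In the second case it is enough to consider $1<k<2$. Since $\mu(\{|s|>r\})\le\theta(r)/r^2$, in both cases $\mu$ has finite $k$th moment.

A focal action stays focal on a finite-index normal subgroup. Indeed, a common fixed point of that subgroup would be unique, and hence fixed by the whole group. So some finite-index normal subgroup $L$ of $G$ has a focal action. Lemma \ref{lem:index}(i), applied to $\rho(t)=t\min(t,r)$, shows that $\mu_L$ satisfies the same hypothesis as $\mu$. By Lemma \ref{lem:index}(ii) we may therefore assume that $G=L$. Fix $t\in G$ with $c=\chi(t)>0$, and let $z_*$ be its fixed point.

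\emph{Case 1: $\E\chi(s_1)>0$.} By \eqref{eq:ell} we have $d(X_no,X_{n+1}o)\le\exp(\ell(s_{n+1})-\chi(X_n))$, which is almost surely summable by the law of large numbers. So $X_no$ converges to a random point $Y\in Z$. For bounded continuous $\psi:Z\to\R$, the function $f(g)=\E\psi(gY)$ is bounded and harmonic, and $f(gt^n)\to\psi(gz_*)$ as $n\to\infty$. Since $z_*$ is not fixed by $G$, a suitable $\psi$ makes $f$ non-constant. By Lemma \ref{lem:liouville}, already $H^0(G,\mu)$ is infinite dimensional.

\emph{Case 2: $\E\chi(s_1)<0$.} We use the entropy criterion \cite{derriennic,kai-ver}: an adapted measure of finite Shannon entropy has a non-constant bounded harmonic function if and only if the entropy of its $n$th convolution power grows linearly in $n$. A finite first moment implies finite entropy. The convolution powers of $\mu$ and of the reflected measure $\check\mu(s)=\mu(s^{-1})$ have equal entropies. Case 1 applies to $\check\mu$, and so again $\dim H^0(G,\mu)=\infty$.

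\emph{Case 3: $\E\chi(s_1)=0$.} Take the measures $m_n$ of Lemma \ref{lem:measures}. The hypothesis on $\theta$ gives
\begin{equation}\label{eq:ballgrowth}
\tfrac12\le m_n(B(o,e^x))\le Cx^k\qquad(x\ge C).
\end{equation}
The orbit of $z_*$ is infinite, for if $gz_*\ne z_*$ then the points $t^lgz_*$ are distinct. Given $N$, choose distinct points $z_1,\ldots,z_N$ in this orbit, and conjugates $t_1,\ldots,t_N$ of $t$ with $t_iz_i=z_i$. Choose $\eps>0$ so that the balls $B_i=B(z_i,\eps)$ are disjoint. On passing to a subsequence, we may assume that the limits
\[
f_i(g)=\lim_nm_n(g^{-1}B_i)\qquad\text{and}\qquad W(x)=\lim_nm_n(B(o,e^x))
\]
exist for all $g\in G$ and $x\in\N$.

By \eqref{eq:ell} we have $g^{-1}B_i\subset B(o,e^{C(1+|g|)})$, so \eqref{eq:ballgrowth} gives $m_n(g^{-1}B_i)\le C(1+|g|)^k$ uniformly in $n$. For fixed $g$ and large $n$, Lemma \ref{lem:measures}(i) says that $\sum_s\mu(s)m_n((gs)^{-1}B_i)=m_n(g^{-1}B_i)$. By dominated convergence, $f_i\in H^k(G,\mu)$.

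It remains to show that $f_1,\ldots,f_N$ are linearly independent. We have $t_i^{-l}B_i=B(z_i,\eps e^{cl})$ and $t_i^{-l}B_j\subset B(z_i,Ce^{cl})$. Hence there is an integer $b\ge1$ such that, for every large integer $x$, some $l$ satisfies
\[
B(o,e^x)\subset t_i^{-l}B_i\qquad\text{and}\qquad t_i^{-l}B_j\subset B(o,e^{x+b})\qquad\text{for all }i,j.
\]
As the balls $B_j$ are disjoint, this gives
\[
f_i(t_i^l)\ge W(x)\qquad\text{and}\qquad\sum_{j\ne i}f_j(t_i^l)\le W(x+b)-W(x).
\]
By \eqref{eq:ballgrowth} there are arbitrarily large $x$ with $W(x+b)<2W(x)$. For such an $x$ the non-negative matrix $(f_j(t_i^l))_{i,j}$ is strictly diagonally dominant, and therefore invertible. Since $N$ was arbitrary, the proof is complete.
\end{proof}

\section{Conclusion of the structure theorem}\label{sec:conclusion}

\begin{lemma}\label{lem:field}
Let $L$ be a finitely generated group acting on a field $\F$ by affine maps $z\mapsto\lambda(g)z+b(g)$, with no common fixed point and with $\lambda(L)$ infinite. Then $L$ has a focal action.
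\end{lemma}
\begin{proof}
We may assume that $\F$ is finitely generated. Choose $g$ such that $\lambda(g)$ has infinite order. By \cite[Lemma 4.1]{tits}, $\F$ embeds in a local field $\K$ in which $\lambda(g)$ has absolute value different from $1$. The same formulae define an action of $L$ on $\K$ by similarities. The unique fixed point of $g$ lies in $\F$, so $L$ has no common fixed point in $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:linear}(i). In case (a), Proposition \ref{prop:linear}(ii) shows that we may take $H=G$.

In case (b) the function $\theta$ is bounded. In case (c) we use the inequality
\[
\frac{t\min(t,r)}{\log(2+r)}\le\frac{t^2}{\log(2+t)},
\]
which holds because $t/\log(2+t)$ is increasing. By dominated convergence it gives $\theta(r)=o(\log r)$. In both cases Proposition \ref{prop:focal} shows that no finite-index subgroup of $G$ has a focal action. By Lemma \ref{lem:field} and Proposition \ref{prop:linear}(iii) we conclude that $H=L$, which has finite index.
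\end{proof}

\begin{remark}
The proof of case (c) uses only that $\theta(r)=o(\log r)$. This also holds, for example, whenever $\mu(\{|s|>r\})=o(r^{-2})$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
By Lemma \ref{lem:liouville} and the Tits alternative, $G$ is virtually solvable. Suppose that it is not virtually nilpotent. By a theorem of Groves \cite{groves}, in the form given in \cite[Proposition 3.5]{mey-yad}, a finite-index subgroup of $G$ maps onto a group of affine maps of a field that is not virtually nilpotent. That group has no common fixed point, or it would be abelian. Its group of multipliers is infinite, or it would be virtually abelian. Lemma \ref{lem:field} therefore provides a focal action, which we have just seen to be impossible.
\end{proof}

\section{Computing the dimension}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:dim}(i)]
By Lemma \ref{lem:index}, the measure $\mu_H$ is adapted, has finite $k$th moment, and has the same value $\omega=\omega(\mu)$. By that lemma and (P1), restriction identifies $H^k(G,\mu)$ with the kernel on $P^k(H)$ of the operator $\Delta f(x)=f(x)-\sum_s\mu_H(s)f(xs)$.

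Let $I$ be the augmentation ideal of $\C H$, and view functions on $H$ as linear functionals on $\C H$. The elements $(u_1-1)\cdots(u_{j+1}-1)x$ span $I^{j+1}$, so $P^j(H)$ is the dual of the finite-dimensional algebra $\C H/I^{j+1}$. If $H/H_2$ is finite then $I=I^2$, and all polynomials are constant. Assume then that there is a non-zero homomorphism $\chi:H\to\R$.

By (P1), the series $D=\sum_s\mu_H(s)(1-s)$ converges in $\C H/I^{k+1}$, and $\Delta$ is the transpose of right multiplication by $D$. We must show that this map has rank $\dim P^{k-\omega}(H)$. The space $P^1(H)$ is spanned by the constants and the homomorphisms to $\R$. So $D$ lies in the image of $I$, and it lies in the image of $I^2$ exactly when $\omega=2$. If $k=1$ and $\omega=2$ then $D=0$, as required. If $k\ge2$ then $D$ is not in the image of $I^3$, because $\chi^2\in P^2(H)$ takes the value $-\sum_s\mu_H(s)\chi(s)^2\ne0$ on $D$.

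Thus for $k\ge\omega$ the element $D$ has a non-zero class in $I^\omega/I^{\omega+1}$. By Quillen's theorem \cite{quillen}, the graded algebra $\bigoplus_jI^j/I^{j+1}$ is the universal enveloping algebra of a complex Lie algebra, so it has no zero divisors. The kernel of right multiplication by $D$ is therefore exactly $I^{k+1-\omega}/I^{k+1}$, and its rank is $\dim P^{k-\omega}(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(ii)]
Let $W$ be the quotient of $H^1(G,\mu)$ by the constants. By Proposition \ref{prop:linear}(ii), the $G$-invariant seminorm $\limsup_rr^{-1}\max_{|x|\le r}|f(x)|$ is a norm on $W$. So $W$ is a direct sum of irreducible unitary representations.

Let $\pi$ be a finite-dimensional irreducible unitary representation, and represent elements of $W$ by functions vanishing at $1$. A linear map from the dual of $\pi$ to $W$ has the form $e\mapsto e\circ b$, where $b$ is a function from $G$ to the space of $\pi$. The map is equivariant exactly when $b(gx)=b(g)+\pi(g)b(x)$. Any such cocycle has at most linear growth, and it is harmonic exactly when $\sum_s\mu(s)b(s)=0$. So the multiplicity in $W$ of the dual of $\pi$ is the dimension of the space of cocycles with mean zero.

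If $\pi$ is non-trivial then $1-\sum_s\mu(s)\pi(s)$ is invertible, by strict convexity and adaptedness. Each cohomology class then contains exactly one cocycle with mean zero, and the multiplicity is $b_1(G,\pi)$. If $\pi$ is trivial then the multiplicity is $b_1(G,\pi)-(2-\omega(\mu))$. Summing over $\pi$ and adding $1$ for the constants gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
For $k=1$ use Theorem \ref{thm:dim}(ii). For $k\ge2$ use Theorem \ref{thm:dim}(i), taking for $H$ the intersection of the subgroups that Theorem \ref{thm:main} gives for $\mu$ and for $\nu$.
\end{proof}

\section{Optimality of the moment conditions}\label{sec:sharp}

Here we prove Theorem \ref{thm:sharp} and Proposition \ref{prop:Z}. In this section $|\cdot|$ is the modulus of a complex number and $|\cdot|_\Gamma$ is word length in $\Gamma$.

\subsection{The group and the measures}
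Put $\Lambda_j=5^{-j}\Z[i]$ and $A=\bigcup_j\Lambda_j$. Write $(v,a)$ for the map $z\mapsto\alpha^az+v$, so that
\[
(v,a)(w,b)=(v+\alpha^aw,a+b).
\]
We call $a$ the \emph{height}, identify $v$ with $(v,0)$, and put $t=(0,1)$. The number $\alpha$ is not an algebraic integer, so it is not a root of unity.

\begin{lemma}\label{lem:length}
We have $\Gamma=\{(v,a):v\in A,\ a\in\Z\}$. If $v\in\Lambda_j$ with $j\ge1$ then $|(v,a)|_\Gamma\le C(j+|v|+|a|)$.
\end{lemma}
\begin{proof}
The pairs $(v,a)$ form a group containing $\Gamma$. We have $\alpha^{\pm j}=5^{-j}(2\pm i)^{2j}$, and the two numerators are coprime in $\Z[i]$. So each $v\in\Lambda_j$ equals $c\alpha^j+c'\alpha^{-j}$ for some $c,c'\in\Z[i]$. Modulo $\Lambda_{j-1}$ we may reduce $c$ and $c'$ modulo $5$. By induction, $v=\sum_{|l|\le j}c_l\alpha^l$, where $c_l\in\Z[i]$ and $|c_l|\le3$ for $l\ne0$. It follows that $|c_0|\le|v|+6j$. Now $(v,a)=t^{-j}c_{-j}\,t\,c_{-j+1}\cdots t\,c_j\,t^{a-j}$.
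\end{proof}

For $j\ge1$ let $q_j=\lceil\sqrt j\,\rceil$, let $\eta_j$ be the uniform probability measure on
\[
\{w\in\Lambda_{2j}:|\mathrm{Re}\,w|\le q_j,\ |\mathrm{Im}\,w|\le q_j\},
\]
and let $\nu_j$ be the $q_j$-fold convolution power of $\eta_j$. This measure is symmetric, and each $w$ in its support satisfies $|w|\le6j$ and $|w|_\Gamma\le C_1j$, for some fixed integer $C_1$. Our measures have the form
\begin{equation}\label{eq:mu}
\mu=\tfrac14(\delta_t+\delta_{t^{-1}})+\sum_{j\ge1}p_j\nu_j,\qquad\sum_jp_j=\tfrac12,\quad p_1>0.
\end{equation}
They are symmetric and adapted.

We may assume that $\rho$ is non-decreasing and that $\rho(r)\ge1+r$. The weights $p_j$ with $j>1$ are defined as follows, those not mentioned being zero.

\emph{Weights for (i).} Choose integers $1=R_0<R_1<\cdots$ with $R_n>R_{n-1}^2$, and put
\[
p_{R_n}=(R_{n-1}/R_n)^2\qquad(n\ge1).
\]
Since $\rho(r)=o(r^2)$, we can take each $R_n$ so large that $p_{R_n}\rho(C_1R_n)\le2^{-n-2}$.

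\emph{Weights for (ii).} Choose integers $l_n\ge n$ with $l_{n+1}>2l_n$, put $R_n=4^{l_n}$, and let
\[
p_j=n^2/j^2\qquad\text{for }j=2^l,\quad l_n<l\le2l_n,\quad n\ge1.
\]
Write $\rho(r)=\eps(r)r^2/\log(2+r)$, so that $\eps(r)\to0$. The $n$th block of weights contributes to $\sum_jp_j\rho(C_1j)$ at most
\[
\sum_{l_n<l\le2l_n}\frac{C_1^2n^2\,\eps(C_12^l)}{l\log2}\le2C_1^2n^2\sup_{r\ge2^{l_n}}\eps(r).
\]
We take $l_n$ so large that this is at most $2^{-n-2}$.

In both cases $\sum_{j>1}p_j\le\frac14$, so \eqref{eq:mu} determines $p_1>0$, and $\mu$ has finite $\rho$-moment. Theorem \ref{thm:sharp} will follow from the next statement.

\begin{prop}\label{prop:vanish}
Let $k=1$ in case (i), and let $k\ge1$ be arbitrary in case (ii). Let $m\ge18k+16$ be an integer. Then $\p_u^mf(1)=0$ for every $f\in H^k(\Gamma,\mu)$ and every $u\in A$.
\end{prop}

\subsection{The effect of a long step}
Fix $f\in H^k(\Gamma,\mu)$ and a non-zero $u\in A$, and put $F=\p_u^mf$. This is a combination of left translates of $f$, so it lies in $H^k(\Gamma,\mu)$. Constants may now depend on $f,u,k,m$ and $\mu$.

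We generate each step of the walk $X_l=(v_l,a_l)$ by first choosing a \emph{label}. The label is $t$ or $t^{-1}$ with probability $\frac14$ each, in which case it is the step. It is the integer $j$ with probability $p_j$, in which case the step is drawn from $\nu_j$. Given a large integer $R$, call a step taken from height $a$ \emph{long} if its label is an integer $j\ge\max(|a|,\sqrt R)$. Let
\[
\tau=\min\big(R^3,\ \min\{l:|a_l|=R\}\big),
\]
and let $\mathcal E$ be the event that none of the first $\tau$ steps is long. Among these steps, each one that is not long has length $O(R)$. Hence
\begin{equation}\label{eq:R4}
|X_l|_\Gamma\le CR^4\qquad\text{if $l\le\tau$ and none of the first $l$ steps is long.}
\end{equation}

\begin{lemma}\label{lem:long}
We have $F(1)=\E[F(X_\tau)\mathbf 1_{\mathcal E}]+O(1/R)$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Let $g=(v,a)$ and $j\ge\max(|a|,\sqrt R)$. For large $R$ we have $u\in\Lambda_j$ and $q_j\ge m$. Then $u'=\alpha^{-a}u$ lies in $\Lambda_{2j}$ and has modulus $|u|$, so that
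\[
\|(\delta_{u'}-\delta_0)*\eta_j\|_{\ell^1}\le2|u|/q_j.
\]
Applying this to $m$ of the convolution factors of $\nu_j$, we see that $\zeta=(\delta_{u'}-\delta_0)^{*m}*\nu_j$ has $\ell^1$-norm at most $Cj^{-m/2}$. By Lemma \ref{lem:length}, its support consists of elements of length $O(j)$. Therefore
\begin{equation}\label{eq:long}
\Big|\sum_w\nu_j(w)F(gw)\Big|=\Big|\sum_w\zeta(w)f(gw)\Big|\le Cj^{k-m/2}(1+|g|_\Gamma)^k.
\end{equation}

Now expand $F(1)$ repeatedly by harmonicity, leaving a term unexpanded as soon as its path has made a long step or reached time $\tau$. The process ends after at most $R^3$ rounds. The paths with no long step contribute $\E[F(X_\tau)\mathbf 1_{\mathcal E}]$. By \eqref{eq:R4} and \eqref{eq:long}, the long steps in any one round contribute $O(R^{k/2-m/4+4k})$. The total error is $O(R^{3+9k/2-m/4})=O(1/R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish} in case (ii)]
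Take $R=R_n$. By Lemma \ref{lem:long} and \eqref{eq:R4}, it is enough to show that $R^{4k}\Prob(\mathcal E)\to0$ as $n\to\infty$.

Before time $\tau$ every step labelled $R$ is long. So $\Prob(\mathcal E,\ \tau=R^3)\le(1-R^{-2})^{R^3}\le e^{-R}$.

If $\tau<R^3$ then $|a_\tau|=R$, and the modulus of the height must pass from $j/2$ to $j$ for each of the $l_n$ values $j=2^l$ with $l_n<l\le2l_n$. Fix such a $j$ and put $\gamma=n/j\le1$. From any height $a$ with $|a|<j$, the label $j$ gives a long step and has probability $\gamma^2$. Since
\[
\tfrac12\cosh\gamma+\tfrac12-\gamma^2\le1,
\]
the process $\cosh(\gamma a_l)$, replaced by $0$ after a long step, is a supermartingale until $|a_l|=j$. So the probability of passing from $j/2$ to $j$ without a long step is at most $\cosh(n/2)/\cosh n\le2e^{-n/2}$. By the strong Markov property,
\[
R^{4k}\Prob(\mathcal E)\le R^{4k}e^{-R}+\big(4^{4k}\cdot2e^{-n/2}\big)^{l_n}\to0.\qedhere
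\]
\end{proof}

In case (i) long steps are too rare for this argument. We gain the missing factor from the short steps taken at height zero.

\begin{proof}[Proof of Proposition \ref{prop:vanish} in case (i)]
Take $R=R_n$, and put $J=R_{n-1}<\sqrt R$ and $\gamma=J/R$. Before time $\tau$, the long steps are exactly those with label at least $R$. These have a total probability $p\ge\gamma^2$ that does not depend on the position. Let $\E'$ denote expectation for the random walk whose steps are conditioned not to carry such a label. Then
\begin{equation}\label{eq:cond}
\E[F(X_\tau)\mathbf 1_{\mathcal E}]=\E'[(1-p)^\tau F(X_\tau)].
\end{equation}

Let $\beta=\frac14\delta_{-u}+\frac12\delta_0+\frac14\delta_u$. Fix $j_0$ and $c>0$ with $p_{j_0}\nu_{j_0}\ge c\beta$, and assume that $n$ is so large that $j_0\le J$. Split the label $j_0$ in two. The first part has weight $c$ and produces a \emph{$\beta$-step}, drawn from $\beta$. The second accounts for the symmetric measure $p_{j_0}\nu_{j_0}-c\beta$. Let $N_l$ be the number of $\beta$-steps taken at height $0$ among the first $l$ steps, and put $N=N_\tau$.

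Condition on all the labels. This determines the heights, $\tau$ and $N$. We can then write $v_\tau=U+Y$, where $U$ has law $\beta^{*N}$ and $Y$ is independent of $U$. Here $Y$ is a sum of at most $\tau$ independent symmetric terms, each lying in $\Lambda_{3R}$ and having modulus at most $6J$. In particular, the conditional mean of $|Y|$ is at most $6J\sqrt\tau$.

The binomial distribution $\beta^{*N}$ is unimodal with largest atom $O((1+N)^{-1/2})$, so $(\delta_u-\delta_0)*\beta^{*N}$ has $\ell^1$-norm of that order. Dividing the $N$ factors into $m$ nearly equal blocks gives
\[
\|(\delta_u-\delta_0)^{*m}*\beta^{*N}\|_{\ell^1}\le C(1+N)^{-m/2}.
\]
This signed measure is supported on the points $lu$ with $|l|\le N+m$. Since $f$ has linear growth, Lemma \ref{lem:length} shows that the conditional mean of $F(X_\tau)$ has modulus at most
\[
C(1+N)^{-m/2}(R+N+J\sqrt\tau)\le C(1+N)^{-2}(R+J\sqrt\tau).
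\]
We also have $(1-p)^\tau\le e^{-\gamma^2\tau}$ and $J\sqrt\tau\,e^{-\gamma^2\tau/2}\le R$. So \eqref{eq:cond} and Lemma \ref{lem:long} give
\begin{equation}\label{eq:k1}
|F(1)|\le CR\,\E'\big[e^{-\gamma^2\tau/2}(1+N)^{-2}\big]+O(1/R).
\end{equation}

The event $\tau=R^3$ contributes at most $e^{-R/2}$ to this expectation. Otherwise $|a_\tau|=R$, and we decompose according to the last time $l<\tau$ at which $a_l=0$. Then $N=N_l$, the next height is $\pm1$, and from there the height reaches $\pm R$ before $0$. Since $\cosh\gamma\le e^{\gamma^2/2}$, the process $e^{-\gamma^2l/2}\sinh(\gamma|a_l|)$ is a supermartingale while the height is non-zero. So for a walk started at height $\pm1$, with $\tau'$ the first time its height is in $\{0,\pm R\}$, we have
\[
\E'\big[e^{-\gamma^2\tau'/2};\ |a_{\tau'}|=R\big]\le\frac{\sinh\gamma}{\sinh(\gamma R)}\le\frac{2J}{R\sinh J}.
\]
Moreover, at each visit to height $0$ the count $N_l$ increases with probability at least $c$, and hence
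\[
\sum_{l\ge0}\E'\big[(1+N_l)^{-2};\ a_l=0\big]\le\frac1c\sum_{r\ge0}(1+r)^{-2}\le C.
\]
Combining these two bounds by the Markov property and substituting in \eqref{eq:k1}, we obtain
\[
|F(1)|\le CRe^{-R/2}+\frac{CJ}{\sinh J}+O(1/R).
\]
The right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k$ and $m$ be as in Proposition \ref{prop:vanish}, and let $f\in H^k(\Gamma,\mu)$. Apply that proposition to all left translates of $f$. Since $A$ is normal, we find that $\p_u^mf$ vanishes identically for every $u\in A$. Taking $u=5^{-j}$ and $u=5^{-j}i$ shows that, for each $a$, the function $f(\cdot,a)$ is given on $\Lambda_j$ by a polynomial of degree less than $m$ in each of $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$. This polynomial is determined by its values on $\Z[i]$, so it does not depend on $j$.

By \eqref{eq:mu}, harmonicity expresses $f(\cdot,a+1)+f(\cdot,a-1)$ in terms of $f(\cdot,a)$. So $f$ is determined by $f(\cdot,0)$ and $f(\cdot,1)$, and $\dim H^k(\Gamma,\mu)\le2m^2$.

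Finally, let $f_0(v,a)=v$, which is the function $g\mapsto g(0)$. It satisfies $|f_0(g)|\le|g|_\Gamma$, and it is harmonic because $\mu$ has finite first moment and each $\nu_j$ is symmetric. Every finite-index subgroup contains some $t^l$ with $l\ge1$, and $\p_{t^l}^{\,r}f_0=(\alpha^l-1)^rf_0\ne0$ for every $r$.
\end{proof}

\subsection{Below the $k$th moment on $\Z$}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
List the integers without repetition as $x_1,x_2,\ldots$, with $|x_n|\le n$. Put $R_0=1$, and choose integers $R_n\ge10R_{n-1}$ so large that $p_n=2(R_{n-1}/R_n)^k$ satisfies $p_n(1+\rho(R_n))\le2^{-n-2}$. Let $\mu(\pm R_n)=p_n$ for $n\ge1$, and divide the remaining mass equally between $\pm1$.

We construct a harmonic function $f$ supported on the distinct points $y_0=0$ and $y_n=x_n+R_n$, with $f(y_0)=1$. For $l\ge n\ge1$, the growth of the $R_j$ ensures that $y_l\ne x_n$, and that $y_l-x_n$ lies in the support of $\mu$ only when $l=n$. Harmonicity at $x_n$ is therefore the equation
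\[
p_nf(y_n)=f(x_n)-\sum_{s\ne R_n}\mu(s)f(x_n+s),
\]
whose right-hand side involves only $f(y_0),\ldots,f(y_{n-1})$. We use it to define $f(y_n)$. By induction, $|f(y_n)|\le2R_{n-1}^k/p_n=R_n^k$. Since $y_n\ge R_n/2$, it follows that $f\in H^k(\Z,\mu)$.

The function $f$ is non-zero and vanishes on arbitrarily long intervals, so it satisfies no non-trivial linear recurrence with constant coefficients. Its translates are therefore linearly independent.
\end{proof}

\end{document}
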